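\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\md}{\operatorname{md}}

\begin{document}

\title{Markov degree of totally unimodular models\\ and Gr\"obner degree of the Birkhoff model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yamaguchi, Ogawa and Takemura proved that the Birkhoff model has Markov degree three. We extend this bound to every polytope defined by a totally unimodular matrix, and we characterize the matrices for which degree two always suffices. We also show that no constant bound holds for Gr\"obner bases: every Gr\"obner basis for the Birkhoff model on $n$ candidates has degree at least $c(\log n/\log\log n)^{1/3}$. This gives a negative answer to a question of Domokos and Jo\'o.
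\end{abstract}

\section{Preliminaries}
\label{sec:intro}

Yamaguchi, Ogawa and Takemura \cite{YOT} proved that binomials of degree at most three generate the toric ideal of the Birkhoff model, as conjectured by Diaconis and Eriksson \cite{DE}. Domokos and Jo\'o \cite{DJ1} deduced the same bound for all flow polytopes. Mori, Motomura, Ohsugi and Tsuchiya \cite{MMOT} related it to an earlier theorem of Asratian and Mirumian \cite{AM} on edge colorings, and obtained it for matching polytopes of line perfect graphs. In Section~\ref{sec:main} we show that total unimodularity of the constraints is enough for the bound, and we determine when it is attained.

Much less is known about Gr\"obner bases. For the Birkhoff model on $n$ candidates, reverse lexicographic orders give Gr\"obner bases of degree at most $n$ \cite[Theorem 6.1]{DS}. On the evidence of partial computations for $n=4,5$, it was suggested in \cite{DE} that this might be optimal. In the opposite direction, Domokos and Jo\'o \cite[Question 1.2(i)]{DJ2} asked whether every flow polytope has a cubic Gr\"obner basis, and proved that this is so up to dimension four. In Section~\ref{sec:groebner} we show that the least degree of a Gr\"obner basis for the Birkhoff model tends to infinity with $n$. Our reference for toric ideals and term orders is \cite{St}, and for matroids it is \cite{Ox}.

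Let $S\subset\Z^d$ be a finite set of possible observations. A \emph{dataset} of size $N$ is a multiset of $N$ elements of $S$. Its sufficient statistic is the sum of its members. A \emph{fiber} consists of all datasets with a given size and a given sum. A \emph{move of degree $m$} replaces $m$ members of a dataset by $m$ elements of $S$ with the same sum.

Fix a field and identify datasets with monomials in indeterminates $p(x)$, $x\in S$. The toric ideal $I_S$ is spanned by the differences of monomials in a common fiber. It is generated in degrees at most $m$ if and only if every fiber is connected by moves of degree at most $m$ \cite{DS}. In that case we say that $S$ has \emph{Markov degree at most $m$}.

A matrix is \emph{totally unimodular} if all its minors are $0$ or $\pm1$. For a totally unimodular matrix $B$ with $d$ linearly independent columns and integer vectors $l,u$, put
\[
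S(B,l,u)=\{x\in\Z^d\mid l\le Bx\le u\}.
\]
Equations are allowed, since entries of $l$ and $u$ may coincide. Bounds on $x$ are allowed, since appending unit rows preserves total unimodularity. We write $\M(B)$ for the matroid of linear dependence of the rows of $B$.

For example, in the $(n,r)$-Birkhoff model of \cite{YOT} a vote is an injection from $[r]=\{1,\dots,r\}$ to $[n]$. Equivalently, it is an $r\times n$ matrix of zeros and ones with row sums one and column sums at most one. The votes form a set $S(B,l,u)$, where $B$ is the incidence matrix of $K_{r,n}$ with an identity matrix appended. We denote its toric ideal by $I_{n,r}$. The Birkhoff model is the case $r=n$.

\section{Main result and its proof}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Let $B$ be a totally unimodular matrix with linearly independent columns.
\begin{enumerate}
\item[(1)] For all integer vectors $l,u$, the set $S(B,l,u)$ has Markov degree at most three.
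\item[(2)] The Markov degree is at most two for all $l,u$ if and only if $\M(B)$ has no minor isomorphic to the bond matroid $\M^*(K_{3,3})$.
\end{enumerate}
\end{theorem}

The matroid in (2) is that of the Birkhoff model on three candidates, so this model is the only obstruction to degree two.

Our proof uses Seymour's decomposition of regular matroids. This decomposition was applied to exchange problems for matroid bases, a different family of configurations, in \cite{BMS,Er}. We first reduce the problem to unit boxes. We then treat the sums and the building blocks of the decomposition, using the theorem of \cite{DJ1} for the cographic blocks.

Call a subspace $V\subset\R^E$ \emph{regular} if it is the column space of a totally unimodular matrix. Put $\Lambda=V\cap\Z^E$, and let $\M(V)$ be the matroid of the coordinates, regarded as linear forms on $V$. Write $[l,u]$ for the box $\{x\mid l\le x\le u\}$. We use the following standard facts; see \cite[Chapters 19--21]{Sch} and \cite{Ox}.
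\begin{enumerate}
\item[(R1)] $V$ is regular if and only if $V\cap[l,u]$ has only integer vertices for all integer $l,u$. This holds if and only if every point of $V$ that is integral on a basis of $\M(V)$ belongs to $\Lambda$.
\item[(R2)] A regular subspace is determined by its matroid, up to changing the signs of coordinates.
\item[(R3)] If $V$ is regular, the linear relation on a circuit of $\M(V)$ can be taken with coefficients $\pm1$, and $\Lambda$ modulo two is the cocycle space of $\M(V)$.
\end{enumerate}

If $V$ is the column space of $B$, then $x\mapsto Bx$ identifies $S(B,l,u)$ with $\Lambda\cap[l,u]$. By (R2) the following definition makes sense.

\begin{definition}
For a regular matroid $\M=\M(V)$, let $\md(\M)$ be the least $m\in\{2,3,\dots,\infty\}$ such that $\Lambda\cap[l,u]$ has Markov degree at most $m$ for all integer $l,u$.
\end{definition}

Passing to a minor does not increase $\md$. Indeed, contracting $e$ amounts to setting $l_e=u_e=0$. Deleting an element $e$ that is not a coloop amounts to choosing redundant bounds for $x_e$.

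A dataset is \emph{balanced} if any two of its members differ by at most one in every coordinate. Put $Q(y)=[\lfloor y\rfloor,\lceil y\rceil]$, with rounding applied to each coordinate. A dataset of size $N$ and sum $z$ is balanced if and only if it lies in $Q(z/N)$. The next lemma combines the rounding argument of Baum and Trotter \cite{BT} with the subdivision into cells used by Haase and Paffenholz \cite{HP}.

\begin{lemma}
\label{lem:balance}
Let $V$ be regular and $m\ge2$. Every dataset in $\Lambda\cap[l,u]$ can be balanced by moves of degree two within this set. Consequently, each of the following conditions implies $\md(\M(V))\le m$.
\begin{enumerate}
\item[(a)] Any two balanced datasets in $\Lambda$ with the same size and sum are connected through balanced datasets by moves of degree at most $m$.
\item[(b)] $V$ is covered by boxes $[a,a+\one]$, $a\in\Z^E$, for which $\Lambda\cap[a,a+\one]$ has Markov degree at most $m$.
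\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that members $x,y$ differ by at least two in some coordinate. By (R1) there is $x'\in\Lambda\cap Q((x+y)/2)$. Replace $x,y$ by $x',x+y-x'$. Both new members lie in $[l,u]$, and the sum of the squared norms decreases. Hence the process ends in a balanced dataset.

Condition (a) is sufficient because $z/N\in[l,u]$ implies $Q(z/N)\subset[l,u]$. If $z/N\in[a,a+\one]$, the datasets of size $N$ and sum $z$ in this box are exactly the balanced ones. Thus (b) implies (a).
\end{proof}

Let $\M_1,\M_2$ be binary matroids on $E_1,E_2$, and put $T=E_1\cap E_2$. Suppose that $T$ is empty, or is a single element that is a loop in neither matroid, or is a three-element circuit of both. The \emph{sum} of $\M_1$ and $\M_2$ is the binary matroid on $(E_1\cup E_2)\setminus T$ whose cycles are the symmetric differences $C_1\triangle C_2$ that avoid $T$, where $C_i$ is a cycle of $\M_i$. The point of the next lemma is that, inside a unit box, a sum becomes a toric fiber product in the sense of Sullivant \cite{Su}.

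\begin{lemma}
\label{lem:sum}
If $\M$ is the sum of regular matroids $\M_1$ and $\M_2$, then $\md(\M)\le\max\{\md(\M_1),\md(\M_2)\}$.
\end{lemma}

\begin{proof}
Choose regular subspaces $V_i$ for $\M_i$, with lattices $\Lambda_i$. If $|T|=3$, change signs so that the three coordinates in $T$ add up to zero on both subspaces. Then $V_1$ and $V_2$ have the same projection $W$ to $\R^T$. By (R1), both lattices project onto $W\cap\Z^T$. Moreover,
\begin{equation}
\label{eq:independent}
W\cap\Z^T\cap Q(t)\ \text{ is affinely independent for every } t\in W.
\end{equation}
This is clear for $|T|\le1$. For $|T|=3$ the set is a translate of a set of vectors in $\{0,1\}^3$ with a fixed coordinate sum.

Define
\[
V=\{x\in\R^{E_1\cup E_2}\mid x|_{E_1}\in V_1,\ x|_{E_2}\in V_2\},\qquad \Lambda=V\cap\Z^{E_1\cup E_2}.
\]
Let $x\in V$. By (R1), $x|_{E_i}$ is the mean of a random point of $\Lambda_i\cap Q(x|_{E_i})$. The $T$-parts of these two random points have the same mean, so by \eqref{eq:independent} they have the same distribution. Coupling them so that their $T$-parts agree expresses $x$ as a convex combination of points of $\Lambda\cap Q(x)$. Hence $V$ is regular by (R1).

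If $x_1\in\Lambda_1$ and $x_2\in\Lambda_2$ agree modulo two on $T$, we can make them agree on $T$ by adding an element of $2\Lambda_2$ to $x_2$. By (R3), the cocycles of $\M(V)$ are therefore the sets whose intersection with each $E_i$ is a cocycle of $\M_i$. Taking orthogonal complements, we see that the cycles of $\M(V)$ are the sets $C_1\triangle C_2$. Thus $\M=\M(V)\setminus T$. It remains to verify condition (a) of Lemma~\ref{lem:balance} for $V$, with $m=\max\{\md(\M_1),\md(\M_2)\}$.

Take two datasets of size $N$ and sum $z$ in $\Lambda\cap Q(z/N)$. Their restrictions to $E_1$ are connected by moves of degree at most $m$ inside the restricted box. By \eqref{eq:independent}, such a move preserves the multiset of $T$-parts of the members involved. We can therefore attach the old $E_2$-parts to the new $E_1$-parts. This lifts the move to one of the same degree that preserves the multiset of $E_2$-parts.

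In this way we make the multisets of $E_1$-parts agree, and then likewise the multisets of $E_2$-parts. The datasets now differ only in how the two parts are paired among members with equal $T$-parts. Exchanges of $E_2$-parts between two such members complete the connection.
\end{proof}

We turn to the building blocks.

\begin{lemma}
\label{lem:graphs}
If $\M$ is graphic, then $\md(\M)=2$. If $\M$ is cographic, then $\md(\M)\le3$. Moreover, $\md(\M^*(K_{3,3}))=3$ and $\md(\M^*(K_5))=2$.
\end{lemma}

\begin{proof}
A graphic matroid is a minor of the matroid of some $K_{d+1}$, which is given by the forms $y_i$ and $y_i-y_j$ on $\R^d$. The space $\R^d$ is covered by the integer translates of the simplices $1\ge y_{\pi(1)}\ge\dots\ge y_{\pi(d)}\ge0$, where $\pi$ is a permutation. Each of them corresponds to a set $V\cap[a,a+\one]$, and its lattice points are affinely independent. So Lemma~\ref{lem:balance}(b) applies with $m=2$.

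For $\M^*(G)$, the space $V$ consists of the circulations in an orientation of $G$. The theorem of Domokos and Jo\'o \cite[Theorem 9.3]{DJ1}, which rests on \cite{YOT}, states that the integer flows in a directed graph with prescribed integer net flows and bounds have Markov degree at most three. Hence $\md(\M^*(G))\le3$.

For $G=K_{3,3}$, the six $3\times3$ permutation matrices form a translate of a set $\Lambda\cap[l,u]$. Their toric ideal is generated by a single cubic, so three is attained.

For $G=K_5$ it now suffices to connect balanced datasets of size three and sum $z$ by moves of degree two. If some $z_e$ is divisible by three, then $x_e$ is constant on $Q(z/3)$. After a translation we are in the case of $\M^*(K_5-e)$, which is graphic because $K_5-e$ is planar.

Otherwise let $y$ be the integer vector nearest to $z/3$, so that all entries of $z-3y$ are $\pm1$. The net flow of $z-3y$ at a vertex is a sum of four signs and is divisible by three. It is therefore zero, and $y\in\Lambda$. In each coordinate, exactly one member of a balanced dataset $\{x_1,x_2,x_3\}$ differs from $y$. Hence
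\[
\{x_1,x_2,x_3\}\to\{y,\ x_1+x_2-y,\ x_3\}\to\{y,\ y,\ z-2y\}
\]
are moves of degree two through balanced datasets, and the last dataset depends only on $z$.
\end{proof}

\begin{lemma}
\label{lem:R10}
$\md(R_{10})\le3$.
\end{lemma}

\begin{proof}
We use the representation of $R_{10}$ by the ten forms $y_i+y_j$, $1\le i<j\le5$, on $\R^5$. A basis corresponds to a connected spanning subgraph of $K_5$ whose only cycle is odd. If the forms in a basis take integer values, then $y\in\Z^5\cup(\Z+\frac12)^5$, and all ten forms take integer values. So the representation is regular by (R1), and this union is its lattice.

We verify Lemma~\ref{lem:balance}(b). The boxes are closed and form a locally finite family, so it is enough to treat those containing a generic point $y$. After an integer translation and a permutation of coordinates, we have $\frac12>|y_1|>\dots>|y_5|$. Let $\varepsilon_i$ be the sign of $y_i$ for $i\le4$. The cell containing $y$ is then
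\begin{equation}
\label{eq:cell}
\{v\in\R^5\mid 0\le\varepsilon_i(v_i+v_j)\le1\ \text{ for all } i<j\}.
\end{equation}
Let $e_1,\dots,e_5$ be the unit vectors. Translation by $-\varepsilon_1e_1$ reverses only $\varepsilon_1$, and $v\mapsto-v$ reverses all the signs. So we may assume $\varepsilon_1=\varepsilon_2=1$. Put $\varepsilon_5=\varepsilon_4$ and $h=\frac12(\varepsilon_1,\dots,\varepsilon_5)$.

Let $v$ be a lattice point of \eqref{eq:cell}. For $j\ge3$ the three pairwise sums of $v_1,v_2,v_j$ lie in $\{0,1\}$. It follows that $v\in\{0,1\}^5$ or $v\in\{\pm\frac12\}^5$. In the first case at most one entry is $1$. In the second case \eqref{eq:cell} says that whenever $v_a=-h_a$, all later entries of $v$ equal $h_a$. Hence the lattice points are
\[
0,\qquad e_a\ \ (\varepsilon_1=\dots=\varepsilon_a),\qquad h,\qquad h-\varepsilon_ae_a\ \ (\varepsilon_a=\dots=\varepsilon_5).
\]
They affinely span $\R^5$ in each of the following four cases.

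\begin{description}
\item[Case 1] $\varepsilon=(+,+,-,+,+)$. There are six points, so the toric ideal is zero.

\item[Case 2] $\varepsilon=(+,+,-,-,-)$. There are seven points, so the toric ideal is principal. Its generator is the cubic given by
\[
(h+e_3)+(h+e_4)+(h+e_5)=h+e_1+e_2.
\]

\item[Case 3] $\varepsilon=(+,+,+,-,-)$. Again there are seven points, and the generator is given by
\[
(h+e_4)+(h+e_5)+0=e_1+e_2+e_3.
\]

\item[Case 4] $\varepsilon=(+,+,+,+,+)$. There are twelve points: $f_0=h$, $f_a=e_a$ for $1\le a\le5$, and $g_a=h-f_a$ for $0\le a\le5$. Since $\sum_af_a=3h$, they satisfy
\[
f_a+g_a=f_b+g_b,\qquad \sum_{a\in J}f_a=\sum_{a\notin J}g_a\quad(J\subset\{0,\dots,5\},\ |J|=3).
\]
For a dataset, let $\delta_a$ be the multiplicity of $f_a$ minus that of $g_a$. The sum of the dataset is $Nh/2+\sum_a\delta_a(f_a-h/2)$. The six vectors $f_a-h/2$ span $\R^5$ and add up to zero. So two datasets in a fiber, suitably ordered, have vectors $\delta$ and $\delta-t\one$ for an integer $t\ge0$.

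If $t=0$, the quadratic relations connect them. Suppose $t>0$. If three entries of $\delta$ are positive, a cubic move on the first dataset lowers its vector by $\one$. Otherwise at least three entries of $\delta-t\one$ are negative, and a cubic move on the second dataset raises its vector by $\one$. In both cases $t$ decreases.
\end{description}
Thus every cell has Markov degree at most three.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use Seymour's theorem \cite{Se} in the following form (see also \cite[Chapter 13]{Ox}). A regular matroid $\M$ is either the sum of two matroids isomorphic to proper minors of $\M$, or it is $3$-connected and is graphic, cographic or isomorphic to $R_{10}$. Part (1) follows from Lemmas~\ref{lem:sum}--\ref{lem:R10} by induction on the number of elements.

If $\M$ has an $\M^*(K_{3,3})$ minor, then $\md(\M)\ge3$ by Lemma~\ref{lem:graphs}. Suppose that it has none. By induction and Lemma~\ref{lem:sum}, we need only consider the second alternative of Seymour's theorem. The matroid $R_{10}$ is excluded, because $R_{10}/e\cong\M^*(K_{3,3})$. If $\M$ is cographic but not graphic, then $\M=\M^*(G)$ for a simple $3$-connected nonplanar graph $G$ with no $K_{3,3}$ minor. The only such graph is $K_5$ \cite{Ha}. Lemma~\ref{lem:graphs} now gives $\md(\M)=2$ in all remaining cases.
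\end{proof}

\section{Degree of Gr\"obner bases}
\label{sec:groebner}

In this section we show that Theorem~\ref{thm:main} has no analogue for Gr\"obner bases, even for the Birkhoff model and with any constant in place of three. For matroid base polytopes, obstructions to \emph{quadratic} Gr\"obner bases were recently found in \cite{BCLLM,DFMR}.

\begin{theorem}
\label{thm:groebner}
There is an absolute constant $C$ with the following property. If $k\ge3$ and $n\ge r\ge\exp(Ck^3\log k)$, then for every term order the initial ideal of $I_{n,r}$ has a minimal generator of degree $k$.

In particular, there is an absolute constant $c>0$ such that for $n\ge3$ every Gr\"obner basis of $I_{n,n}$ has an element of degree at least $c(\log n/\log\log n)^{1/3}$.
\end{theorem}

Recall that a monomial is \emph{standard} if it is the smallest in its fiber. The minimal generators of the initial ideal are the nonstandard monomials whose proper divisors are all standard. If a dataset uses only the candidates $1,\dots,r$, then so does its whole fiber. We may therefore assume $n=r$, so that votes are elements of the symmetric group $\mathfrak S_n$.

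Fix $k$ and a term order. On a finite set of monomials, a term order is represented by a weight vector. So we can fix $w:\mathfrak S_n\to\R$ such that the monomials of degree at most $k$ have distinct total weights and are ordered by these weights.

The proof has three parts. We first describe a fiber in which certain inequalities on a matrix of weights force a generator of degree $k$. We then show that every large generic matrix has a submatrix satisfying these inequalities. Finally we use a random relabeling to transfer the inequalities to the fiber.

\subsection{A chain of votes}

\begin{definition}
For a real $k\times k$ matrix $(c_{ab})$ and $a\le b$, put
\[
D_{ab}=c_{ab}+\sum_{j=a}^{b-1}c_{j+1,j}-\sum_{j=a}^{b}c_{jj}.
\]
The matrix is \emph{critical} if $D_{1k}<0$, and $D_{ab}>0$ for all other pairs $a<b$.
\end{definition}

Only the entries with $a\le b+1$ occur here, and we allow the others to be undefined. Adding constants to rows or columns preserves criticality. So does reflection in the antidiagonal.

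\begin{definition}
A \emph{frame} consists of elements $s,v_0,\dots,v_k$ of $[n]$, a list of \emph{entrances} and a list of \emph{exits}. Each entrance or exit is a nonempty sequence of elements of $[n]$, together with a number in $\{0,\dots,k\}$ called its \emph{foot}. No element of $[n]$ is used twice in the frame. For an entrance $P$ with foot $i$ and an exit $Q$ with foot $j\ge i$, let $\sigma_{PQ}\in\mathfrak S_n$ be the cycle
\[
s\to P\to v_i\to v_{i+1}\to\dots\to v_j\to Q\to s,
\]
which runs through $P$ and $Q$ in order and fixes all other elements. Given $\alpha,\beta\in\mathfrak S_n$, the \emph{weight matrix} of the frame has the entries $c_{PQ}=w(\alpha\sigma_{PQ}\beta)$.
\end{definition}

\begin{lemma}
\label{lem:chain}
Consider a frame with $k$ entrances and $k$ exits, in which the $a$-th entrance has foot $a-1$ and the $b$-th exit has foot $b$. If its weight matrix is critical for some $\alpha,\beta$, then the initial ideal has a minimal generator of degree $k$.
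\end{lemma}

\begin{proof}
Write $\sigma_{ab}$, $a\le b+1$, for the cycles of the frame. For a nonempty set $J\subset[k]$, consider a dataset in the fiber of $\{\sigma_{jj}\mid j\in J\}$. Its members use only arcs $x\to\sigma_{jj}(x)$ with $j\in J$. None of these arcs is a loop at $s$, and every nontrivial directed cycle formed by them passes through $s$. Hence each member is some $\sigma_{ab}$ with $a,b\in J$.

For $j\in J$, the $j$-th exit and the arc $v_{j-1}\to v_j$ are each used exactly once. The cycle $\sigma_{ab}$ uses this arc precisely when $a\le j\le b$. So the members with $a\le b$ determine a partition of $J$ into intervals $\{a,\dots,b\}$. The remaining exits force the other members to be the $\sigma_{j+1,j}$ with $a\le j<b$, for each of these intervals.

The map $\sigma\mapsto\alpha\sigma\beta$ carries fibers to fibers. After this map, the weight of our dataset exceeds that of $\prod_{j\in J}p(\alpha\sigma_{jj}\beta)$ by the sum of $D_{ab}$ over the intervals, where $D_{aa}=0$. Hence this monomial is standard whenever $J\ne[k]$. For $J=[k]$ it is not standard, because $\{\sigma_{1k},\sigma_{21},\dots,\sigma_{k,k-1}\}$ has the same sum as $\{\sigma_{11},\dots,\sigma_{kk}\}$, and $D_{1k}<0$.
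\end{proof}

\subsection{Critical submatrices}

A \emph{transversal} of a square matrix is a set of positions with one in each row and each column. Call a real matrix \emph{generic} if, in every square submatrix of order at most $k$, distinct transversals have distinct sums. By the choice of $w$, a weight matrix with all its entries defined is generic. The rows and columns of a submatrix may be taken in any order.

For a set $I$ of rows and a set $J$ of columns, put
\[
\Omega(I,J)=\max\{|c_{ij}-c_{ij'}-c_{i'j}+c_{i'j'}|\ :\ i,i'\in I,\ j,j'\in J\}.
\]

\begin{lemma}
\label{lem:extend}
Suppose that a generic matrix has no critical submatrix. Let $|I|,|J|\ge k$, $\Omega(I,J)\le\omega$ and $i_0\in I$. Then for every row $i$, all but at most $k-2$ of the numbers $c_{ij}-c_{i_0j}$, $j\in J$, lie in an interval of length $2k\omega$. The same holds with rows and columns interchanged.
\end{lemma}

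\begin{proof}
The claim is clear for $i\in I$, so let $i\notin I$. Add constants to the rows and columns so that row $i_0$ and one column of $J$ vanish. All entries in $I\times J$ then have absolute value at most $\omega$. Let $j^*\in J$ minimize $c_{ij}$. If the claim fails, there are $k-1$ columns $j\in J$ with $c_{ij}>c_{ij^*}+2k\omega$. Form a $k\times k$ submatrix from these columns and $j^*$, using row $i$ and any $k-1$ rows of $I$.

Among its transversals that avoid $(i,j^*)$, take the one with the least sum. Renumber the rows and columns so that this transversal is the diagonal, $i$ is the first row and $j^*$ is the last column. For $a<b$ with $(a,b)\ne(1,k)$, the number $D_{ab}$ is the excess over the diagonal of another transversal avoiding $(1,k)$. So it is positive. On the other hand,
\[
D_{1k}=c_{1k}-c_{11}+\sum_{j=2}^k(c_{j,j-1}-c_{jj})<-2k\omega+2(k-1)\omega\le0.
\]
The submatrix is critical, a contradiction. The last assertion follows by reflection in the antidiagonal.
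\end{proof}

\begin{lemma}
\label{lem:critical}
Let $H=k^2(72k^2)^k$. Every generic $H\times2k$ matrix has a critical submatrix.
\end{lemma}

\begin{proof}
Suppose not. Let $\omega$ be the minimum of $\Omega(I,[2k])$ over all sets $I$ of $k$ rows. By genericity $\omega>0$. Fix a row $i_0$ in a minimizing set. By Lemma~\ref{lem:extend}, for each row $i$ there are a set $J_i$ of $k$ columns and a number $t_i$ such that
\[
c_{ij}-c_{i_0j}-t_i\in[0,2k\omega]\qquad(j\in J_i).
\]
Divide $[0,2k\omega]$ into $18k^2$ intervals of length $\omega/(9k)$. For each row $i$, record $J_i$ and the intervals containing these $k$ numbers. There are at most $4^k(18k^2)^k=H/k^2$ possible records. So some set $I$ of $k^2$ rows has a common record. If $J$ is its set of columns, then $\Omega(I,J)\le2\omega/(9k)$.

Fix $j_0\in J$, and apply the transposed form of Lemma~\ref{lem:extend} to each of the $k$ columns outside $J$. After discarding at most $k(k-2)$ rows from $I$, we obtain a set $I'$ on which $c_{ij}-c_{ij_0}$ varies by at most $4\omega/9$, for every column $j$. Then $|I'|\ge k$ and $\Omega(I',[2k])\le8\omega/9$. This contradicts the choice of $\omega$.
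\end{proof}

\subsection{Random frames}

We fix the parameters
\begin{equation}
\label{eq:parameters}
\delta=(2kH)^{-k},\qquad T=(10k^2/\delta)^2,\qquad m=T^{4k+6},
\end{equation}
and assume $n\ge6km^2$. Note that $T$ and $m$ are integers and that $\log(6km^2)=O(k^3\log k)$.

Given the feet of at most $5m$ entrances and exits, we define a \emph{random weight matrix} as follows. Choose the lengths of the entrances and exits independently and uniformly from $[km]$. Take any frame with these lengths and feet, which is possible by the assumption on $n$. Then choose $\alpha,\beta\in\mathfrak S_n$ independently and uniformly.

Two frames with the same lengths and feet differ by a conjugation, which can be absorbed in $\alpha$ and $\beta$. So the distribution of the matrix depends only on the feet. It is invariant under permutations of entrances, or of exits, with equal feet. Deleting rows or columns gives the random weight matrix of the remaining feet.

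We say that two distributions are \emph{close} if the probabilities they assign to any event differ by at most $1/m$.

\begin{lemma}
\label{lem:foot}
Suppose that all exits have feet at least $i$, where $i\ge1$. Suppose that every entrance has foot $0$ or $i$, and that one of these two values occurs at most once. Then the distribution of the random weight matrix is close to the one obtained when all entrances have foot $i$.
\end{lemma}

\begin{proof}
If only one entrance has foot $0$, append $v_0,\dots,v_{i-1}$ to it and regard it as an entrance with foot $i$. This changes none of the cycles.

If at most one entrance has foot $i$, let $\tau$ be the cycle $v_i\to v_{i-1}\to\dots\to v_0\to v_i$. Replace every $\sigma_{PQ}$ by $\tau\circ\sigma_{PQ}$. Since $\alpha$ is uniform, the distribution of the matrix is unchanged. If $P$ has foot $0$, the new permutation is
\[
s\to P\to v_i\to\dots\to Q\to s,
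\]
with $v_0,\dots,v_{i-1}$ fixed. If $P$ has foot $i$, it is
\[
s\to P\to v_{i-1}\to\dots\to v_0\to v_i\to\dots\to Q\to s.
\]

In both situations we obtain, up to simultaneous conjugation, the cycles of a frame in which all entrances have foot $i$ and at most one length has been increased by $i$. The uniform distribution on $[km]$ is close to its translate by $i\le k$, and the lemma follows.
\end{proof}

Lemma~\ref{lem:foot} concerns only a single entrance among entrances with another foot. The following two-sample estimate shows that this is enough. In it, a \emph{box} is a product of intervals of any kind, possibly unbounded or empty.

\begin{lemma}
\label{lem:samples}
Let $R\le k$. Let $Z_1,\dots,Z_{m+2}$ be exchangeable random vectors in $\R^R$, no two of which agree in any coordinate. Let $X_1,\dots,X_{2m},Y_1,\dots,Y_{2m}$ be random vectors in $\R^R$. Suppose that every list of $t\le m+2$ distinct members of this family, containing at most one $X$ or at most one $Y$, has a distribution close to that of $(Z_1,\dots,Z_t)$.

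Let $\mu$ and $\nu$ be the empirical distributions of $X_1,\dots,X_m$ and of $Y_1,\dots,Y_m$. Then every random box $W$, which may depend on all these vectors, satisfies
\[
\E[\mu(W)-\nu(W)]\le\frac{5k}{\sqrt T}=\frac{\delta}{2k}.
\]
\end{lemma}

\begin{proof}
We use the second half of each sample to define a grid. We first show that the two grids nearly agree, then compare $\mu$ and $\nu$ on grid cells, and finally approximate $W$ by cells.

For $x\in\R^R$ and $\rho\in[R]$, let $F_\rho(x)$ be the proportion of $X_{m+1},\dots,X_{2m}$ whose $\rho$-th coordinate is less than that of $x$. Define $G_\rho(x)$ in the same way from $Y_{m+1},\dots,Y_{2m}$. The hypothesis applies to any three distinct members of the family. So a specified one of the three is strictly largest in coordinate $\rho$ with probability within $1/m$ of $1/3$. For $a\le m$, expanding the square gives
\begin{equation}
\label{eq:ranks}
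\E\bigl(F_\rho(Y_a)-G_\rho(Y_a)\bigr)^2\le2\Bigl(\frac13+\frac2m\Bigr)-2\Bigl(\frac13-\frac1m\Bigr)=\frac6m.
\end{equation}
Let $\xi$ be uniform on $[0,1)$ and independent of everything else. Define $\chi,\chi':\R^R\to\{0,\dots,T\}^R$ by
\[
\chi_\rho(x)=\lfloor TF_\rho(x)+\xi\rfloor,\qquad \chi'_\rho(x)=\lfloor TG_\rho(x)+\xi\rfloor.
\]
For real $y,y'$ we have $\Pr(\lfloor y+\xi\rfloor\ne\lfloor y'+\xi\rfloor)\le|y-y'|$. Hence \eqref{eq:ranks} gives
\[
\Pr\bigl(\chi(Y_a)\ne\chi'(Y_a)\bigr)\le\gamma:=kT\sqrt{6/m}\qquad(a\le m).
\]

Let $\theta$ be the probability that $Z_{m+1}$ and $Z_{m+2}$ receive the same label when the grid is built from $Z_1,\dots,Z_m$. For $a,b\le m$ the hypothesis gives
\begin{align*}
\Pr\bigl(\chi(X_a)=\chi(Y_b)\bigr)&\ge\theta-1/m,\\
\Pr\bigl(\chi(X_a)=\chi(X_b)\bigr)&\le\theta+1/m&&(a\ne b),\\
\Pr\bigl(\chi(Y_a)=\chi(Y_b)\bigr)&\le\theta+1/m+2\gamma&&(a\ne b),
\end{align*}
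where in the last line we first replaced $\chi$ by $\chi'$. Let $\bar\mu,\bar\nu$ be the images of $\mu,\nu$ under $\chi$, regarded as vectors of length $(T+1)^R$. Expanding the square again, we get $\E\|\bar\mu-\bar\nu\|_2^2\le6/m+2\gamma\le3\gamma$. Since $T\ge8k$, we have
\[
3\gamma(T+1)^R\le8kT^{2k+1}m^{-1/2}\le1/T.
\]
The Cauchy--Schwarz inequality now yields
\begin{equation}
\label{eq:cells}
\E\|\bar\mu-\bar\nu\|_1\le1/\sqrt T.
\end{equation}

Call the sets $\{x\mid\chi_\rho(x)=t\}$ \emph{slabs}. If $\chi_\rho(X_a)=\chi_\rho(X_b)$, then $|F_\rho(X_a)-F_\rho(X_b)|<1/T$. The corresponding event for $Z_{m+1},Z_{m+2}$ has probability at most $2/T$. Indeed, in coordinate $\rho$ the vector $Z_{m+2}$ is equally likely to fall in each of the $m+2$ gaps determined by the other vectors, and at most $2m/T$ gaps qualify. Hence
\[
\E\sum_t\mu(\chi_\rho=t)^2\le\frac2T+\frac2m\le\frac4T,
\qquad\text{so}\qquad
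\E\max_t\mu(\chi_\rho=t)\le\frac2{\sqrt T}.
\]

The label $\chi_\rho$ is a nondecreasing function of coordinate $\rho$. So at most two of its level intervals meet both the $\rho$-th side of $W$ and the complement of that side. Remove the corresponding slabs from $W$, for every $\rho$. The expected $\mu$-measure removed is at most $4k/\sqrt T$. What remains is a union of level sets of $\chi$, on which $\mu$ exceeds $\nu$ by at most $\|\bar\mu-\bar\nu\|_1$. Together with \eqref{eq:cells}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groebner}]
Consider random weight matrices with $k$ entrances and $k$ exits. Call a choice of feet \emph{admissible} if the $a$-th entrance has foot at most $a-1$ and the $b$-th exit has foot at least $b$, for all $a,b$. All entries in the definition of criticality are then defined.

We begin with all entrances at foot $0$ and all exits at foot $k$. The random $H\times2k$ weight matrix with such feet is generic, so by Lemma~\ref{lem:critical} it always has a critical submatrix. It has at most $(2kH)^k$ ordered $k\times k$ submatrices, all with the same distribution. So our initial $k\times k$ matrix is critical with probability at least $\delta$.

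Now take any admissible choice in which the $a$-th entrance has foot $0$, where $a\ge2$. We claim that moving this foot to $a-1$ lowers the probability of criticality by at most $\delta/(2k)$.

Row $a$ enters $D_{ab}$ through $c_{ab}-c_{aa}$. It enters $D_{a'b}$ with $a'<a\le b$ through $c_{a,a-1}-c_{aa}$, and it does not enter the other conditions. Thus the matrix is critical if and only if the vector
\begin{equation}
\label{eq:row}
(c_{ab}-c_{aa})_{b\ge a-1,\ b\ne a}
\end{equation}
lies in a box $W$ determined by the other rows.

Replace the $a$-th entrance by $2m$ entrances with foot $0$ and $2m$ entrances with foot $a-1$. Let $X_1,\dots,X_{2m}$ and $Y_1,\dots,Y_{2m}$ be their vectors \eqref{eq:row}. These vectors involve only exits with feet at least $a-1$. Let $Z_1,\dots,Z_{m+2}$ be the corresponding vectors for a random frame with $m+2$ entrances, all with foot $a-1$. They are exchangeable, and by genericity no two agree in a coordinate. Lemma~\ref{lem:foot}, applied after deleting the other rows and columns, gives the hypothesis of Lemma~\ref{lem:samples}. The probabilities of criticality before and after moving the foot are $\E\mu(W)$ and $\E\nu(W)$. This proves the claim.

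The same bound holds when the foot of the $b$-th exit is moved from $k$ to $b$. To see this, invert all permutations and replace $w(\sigma)$ by $w(\sigma^{-1})$. This interchanges entrances and exits, replaces each foot $j$ by $k-j$, and, after reversing both lists, reflects the matrix in the antidiagonal. Admissibility, genericity and criticality are preserved.

After $2(k-1)$ such steps we reach the feet of Lemma~\ref{lem:chain}. The probability of criticality is still at least
\[
\delta-2(k-1)\frac{\delta}{2k}>0.
\]
So some frame with these feet has a critical weight matrix, and Lemma~\ref{lem:chain} gives a minimal generator of degree $k$. Our only assumption on $n$ was $n\ge6km^2=\exp(O(k^3\log k))$. Taking $k$ as large as this allows gives the last assertion of the theorem for large $n$, and decreasing $c$ covers the remaining $n\ge3$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

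\subsection{Relation to flow polytopes}

Theorem~\ref{thm:main} covers polytopes that are not equivalent to any flow polytope. The facet normals of a flow polytope form a cographic matroid. In the cell of Case 4 of Lemma~\ref{lem:R10}, by contrast, all ten forms of $R_{10}$ define facets.

For flow polytopes themselves, part (2) of the theorem says that all flow polytopes on a graph $G$, with arbitrary integer net flows and bounds, have quadratically generated toric ideals if and only if $G$ has no $K_{3,3}$ minor. This answers \cite[Question 1.2(ii)]{DJ2} at the level of the underlying graph. It does not classify the individual polytopes.

Since Birkhoff polytopes are flow polytopes, Theorem~\ref{thm:groebner} shows that the cubic Gr\"obner bases asked for in \cite[Question 1.2(i)]{DJ2} do not always exist. It also shows that, for fixed $k\ge3$ and large $n$, every regular unimodular triangulation of the $n$-th Birkhoff polytope has a minimal nonface with $k$ vertices.

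\subsection{Growth of the Gr\"obner degree}

Let $g(n)$ be the least degree of a Gr\"obner basis of $I_{n,n}$ over all term orders. Theorem~\ref{thm:groebner} and \cite[Theorem 6.1]{DS} give
\[
c\Bigl(\frac{\log n}{\log\log n}\Bigr)^{1/3}\le g(n)\le n.
\]
We have not determined the order of growth, and the possibility $g(n)=n$ raised in \cite{DE} remains open. Our argument loses exponential factors both in the pigeonhole step of Lemma~\ref{lem:critical} and in the grid of Lemma~\ref{lem:samples}. A polynomial lower bound by this method would require replacing both steps.

\end{document}
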